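\documentclass[leqno,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{times}

\theoremstyle{plain}
    \newtheorem{thm}{Theorem}[section]
    \newtheorem{ppn}[thm]{Proposition}
    \newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
    \newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
    \newtheorem{rmk}[thm]{Remark}
    \newtheorem{epl}[thm]{Example}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\def\C{\mathbb{C}}
\def\ol#1{\overline{#1}}
\def\a{\alpha}\def\e{\varepsilon}\def\k{\kappa}\def\r{\rho}
\def\vp{\varphi}\def\G{\Gamma}
\newcommand\ck{\widehat{\k^*}}

\begin{document}

\title{The multiplication formula for Gauss sums by polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Davenport--Hasse multiplication formula for all characters of an arbitrary finite field.
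The two sides are obtained by computing one finite sum over pairs of polynomials in the two possible orders.
The proof needs no $L$-function, no lifting of Gauss sums to extension fields and no prime ideal factorization.
\end{abstract}

\subjclass[2020]{11T24, 11L05}
\keywords{Gauss sums, Davenport--Hasse relation, Resultants, Finite fields}

\maketitle

\section{Introduction}

Recall that Gauss's classical formula for the gamma function at a multiple of its argument can be put in the form
$$\G(nx+1)=n^{nx}\prod_{i=1}^{n}\frac{\G\left(x+\frac in\right)}{\G\left(\frac in\right)}.$$
Over a finite field $\k$ with $q$ elements, the role of $\G$ is played by the Gauss sum $g(\a)$ of a multiplicative character $\a\in\ck$ (see Section 2.1 for the notation). The corresponding identity reads as follows.

\begin{thm}[Davenport--Hasse \cite{d-h}]\label{main}
Let $n$ be a positive divisor of $q-1$. Then every $\a\in\ck$ satisfies
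$$g(\a^n)=\a^n(n)\prod_{\vp^n=\e}\frac{g(\a\vp)}{g(\vp)}.$$
\end{thm}

The usual proof rests on Stickelberger's theorem (cf. \cite[11.3]{bew}).
Arithmetic proofs over prime fields are due to Huard--Spearman--Williams \cite{hsw} and Jakubec \cite{jakubec}.
A proof by direct manipulation of character sums is classical for $n=2$, and was found by Greene--Stanton \cite{g-s} for $n=3$.
Terasoma \cite[Theorem 3]{terasoma} proved the general case by $l$-adic cohomology.
Otsubo, in his paper on hypergeometric functions over finite fields, made that argument elementary by counting points \cite[Theorem 3.10 and Appendix A]{otsubo}; this is the result of his paper with which we are concerned.
The simplest earlier proof that we know is in the book of Wu--Zhu \cite[Theorem 18.92]{w-z}, where the leading coefficient of an Euler product is computed in two ways.
The last two proofs both depend on another theorem of Davenport--Hasse, the lifting formula, which compares Gauss or Jacobi sums over $\k$ with those over its extensions (see Remark \ref{comparison}).

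In this paper, we prove Theorem \ref{main} for every $n$ by rearranging a single finite sum.
Take a character $\r$ of order $n$ and consider
$$\sum_{f,h}\a(f(0))\,\psi(s(f))\,\r(R(f,h)).$$
Here $f$ and $h$ are monic polynomials over $\k$ of degrees $n$ and $n-1$, $s(f)$ is the second highest coefficient of $f$, and $R$ is the resultant.
If we sum over $f$ first, division of $f$ by $h$ splits off $g(\a)$ and leaves a sum of the same kind, with lower degrees and with $\a\r$ in place of $\a$. Repeating this, we get $g(\a)g(\a\r)\cdots g(\a\r^{n-1})$ up to a constant.
If we sum over $h$ first, orthogonality leaves only the polynomials $f=(T+a)^n$, and these produce $g(\a^n)$.
The idea of such a double sum comes from the work of Anderson \cite{anderson1}, \cite{anderson2} and Evans \cite{evans} on Selberg sums and integrals (see Remark \ref{origin}).

The notation and the properties of resultants that we need are collected in Section 2.
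The two evaluations occupy Section 3.
In Section 4, we deduce the theorem and compare the argument with earlier ones.
No result from the references is used in the proof.

\section{Definitions}

\subsection{Gauss sums}

We follow the conventions of \cite{otsubo}.
The characters of $\k^*$ form a cyclic group $\ck$ of order $q-1$, with identity $\e$ and inversion $\vp\mapsto\ol\vp$.
Each of them, including $\e$, is given the value $0$ at $0$.
A non-trivial character $\psi$ of the additive group of $\k$ is chosen once and for all, and
$$g(\vp)=-\sum_{x\in\k}\psi(x)\vp(x)\quad(\vp\in\ck).$$
Thus $g(\e)=1$, and a change of variable gives
\begin{equation}\label{scale}
\sum_{x\in\k}\psi(cx)\vp(x)=-\ol\vp(c)g(\vp)\quad(c\in\k^*).
\end{equation}

\subsection{Resultants}

Let $M_m$ be the set of monic polynomials of degree $m$ in $\k[T]$. We put $\deg 0=-\infty$.

\begin{dfn}
Let $f\in M_m$, and write $f=\prod_{i=1}^m(T-x_i)$ over an algebraic closure of $\k$.
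The {\em resultant} of $f$ and $h\in\k[T]$ is
$$R(f,h)=\prod_{i=1}^m h(x_i)\quad\in\k.$$
In particular, $R(1,h)=1$.
\end{dfn}

\begin{lem}\label{res}
Let $f,h\in\k[T]$ with $f$ monic.
\begin{enumerate}
\item The resultant $R(f,h)$ is multiplicative in each variable and depends on $h$ only modulo $f$. It is non-zero if and only if $h$ is prime to $f$.
\item We have $R(f,c)=c^{\deg f}$ for $c\in\k^*$, and $R(f,-T)=f(0)$.
\item If $h$ is also monic, then $R(f,h)=(-1)^{\deg f\deg h}R(h,f)$.
\item If $f$ is irreducible, then $h$ can be chosen so that $R(f,h)$ generates $\k^*$.
\end{enumerate}
\end{lem}

\begin{proof}
The first three statements are read off from the definition.
In (iv), the roots of $f$ are $x,x^q,\dots,x^{q^{d-1}}$, where $d=\deg f$, so that $R(f,h)=h(x)^{(q^d-1)/(q-1)}$.
Take $h$ such that $h(x)$ generates the cyclic group $\k(x)^*$ of order $q^d-1$.
\end{proof}

\subsection{The double sum}

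From now on, $n$ is a positive divisor of $q-1$ and $\r\in\ck$ is a fixed character of exact order $n$. Note that $n\ne0$ in $\k$.

\begin{dfn}
Let $m\ge1$ and $\a\in\ck$.
For $f\in M_m$, let $s(f)$ be the coefficient of $T^{m-1}$ in $f$, and put
$$w_\a(f)=\a(f(0))\psi(s(f)).$$
Define
$$S_m(\a)=\sum_{f\in M_m}\ \sum_{h\in M_{m-1}}w_\a(f)\r(R(f,h)).$$
For example, $S_1(\a)=-g(\a)$.
\end{dfn}

\begin{rmk}\label{origin}
The following ideas are borrowed from the literature.
\begin{enumerate}
\item
Anderson \cite{anderson1} evaluated Selberg character sums by summing a character of the resultant over monic polynomials of consecutive degrees, in both orders.
The method was developed further by Evans \cite{evans}, and applied to the Selberg integral in \cite{anderson2}.
Our $S_m(\a)$ is a sum of this type, and the special role of polynomials which are $n$th powers is also familiar from that setting.
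There the inner sums are computed by means of $L$-functions, which we avoid.
\item
The translation in Lemma \ref{vanishing} is the standard reason why character sums over monic polynomials of large degree vanish (cf. \cite{weil}).
\item
The division in Proposition \ref{reduction} is one step of a continued fraction expansion of $f/h$.
Over the real numbers, closely related coordinates underlie the matrix models of Dumitriu--Edelman \cite{d-e}.
\end{enumerate}
We are not aware of an earlier derivation of Theorem \ref{main} from these ideas.
\end{rmk}

\section{Summation formulas}

\subsection{Degenerate terms}

The next lemma allows us to drop, or to insert, the polynomials $h$ whose highest or lowest coefficient vanishes.

\begin{lem}\label{vanishing}
Let $m\ge1$, $\a\in\ck$ and $h\in\k[T]$ with $\deg h\le m-1$.
If $\deg h<m-1$ or $h(0)=0$, then
$$\sum_{f\in M_m}w_\a(f)\r(R(f,h))=0.$$
\end{lem}

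\begin{proof}
If $h=0$, every term is zero. Otherwise, we may take $h$ monic by Lemma \ref{res} (i), (ii).
Then $u=T^{m-1-\deg h}h$ belongs to $M_{m-1}$, and $u(0)=0$ by assumption.
For $t\in\k$, the permutation $f\mapsto f+tu$ of $M_m$ preserves $f(0)$ and the class of $f$ modulo $h$, hence also $R(f,h)$ by Lemma \ref{res} (i), (iii).
It adds $t$ to $s(f)$.
Therefore the sum is unchanged when multiplied by $\psi(t)$, and it suffices to choose $t$ with $\psi(t)\ne1$.
\end{proof}

\subsection{Summation over $f$}

We first lower the degree by polynomial division.

\begin{ppn}\label{reduction}
For any $m\ge1$ and $\a\in\ck$,
$$S_{m+1}(\a)=\r^m(-1)g(\r^m)\,g(\a)\,S_m(\a\r).$$
\end{ppn}

\begin{proof}
By Lemma \ref{vanishing}, only those $h\in M_m$ with $h(0)\ne0$ contribute to $S_{m+1}(\a)$.
For such an $h$, the formula
$$f=(T+a)h-Tr$$
gives a bijection from the pairs $(a,r)\in\k\times\k[T]$ with $\deg r<m$ onto $M_{m+1}$.
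Indeed, its inverse is given by $a=f(0)/h(0)$ and $r=((T+a)h-f)/T$.
Let $b$ be the coefficient of $T^{m-1}$ in $r$. Then
$$f(0)=ah(0),\quad s(f)=a+s(h)-b.$$
Since $m(m+1)$ is even, Lemma \ref{res} gives
$$R(f,h)=R(h,f)=R(h,-Tr)=h(0)R(h,r).$$
Thus the summand factors as
$$w_\a(f)\r(R(f,h))=\a(a)\psi(a)\cdot\psi(-b)\cdot w_{\a\r}(h)\r(R(h,r)).$$
Summing over $a$, $r$ and $h$, we obtain
$$S_{m+1}(\a)=-g(\a)\sum_{\deg r<m}\psi(-b)\sum_{h\in M_m}w_{\a\r}(h)\r(R(h,r)),$$
where the condition $h(0)\ne0$ has been removed because $w_{\a\r}(h)=0$ when it fails.

By Lemma \ref{vanishing} again, the inner sum is zero if $b=0$.
The remaining $r$ are written uniquely as $br_1$ with $b\in\k^*$ and $r_1\in M_{m-1}$, and then $R(h,r)=b^mR(h,r_1)$.
Hence
$$S_{m+1}(\a)=-g(\a)\Bigl(\sum_{b\in\k^*}\psi(-b)\r^m(b)\Bigr)S_m(\a\r),$$
and we conclude by \eqref{scale}.
\end{proof}

\subsection{Summation over $h$}

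When the degree equals the order of $\r$, the sum can also be computed by orthogonality.

\begin{ppn}\label{value}
For any $\a\in\ck$,
$$S_n(\a)=-q^{n-1}\,\ol\a^n(n)\,g(\a^n).$$
\end{ppn}

\begin{proof}
Since $\r^n=\e$, we have $\r(R(f,ch))=\r(R(f,h))$ for $f\in M_n$ and $c\in\k^*$.
So, letting $h$ run over all polynomials of degree $n-1$, monic or not, multiplies $S_n(\a)$ by $q-1$.
By Lemma \ref{vanishing}, we may include those of smaller degree as well. Thus
$$(q-1)S_n(\a)=\sum_{f\in M_n}w_\a(f)\sum_{\deg h<n}\r(R(f,h)).$$
By Lemma \ref{res} (i), the inner sum is the sum of all the values of the character
$$\chi_f\colon(\k[T]/(f))^*\to\C^*;\quad h\mapsto\r(R(f,h)).$$

If $f=(T+a)^n$ with $a\in\k$, then $R(f,h)=h(-a)^n$. Hence $\chi_f$ is trivial, and the inner sum is $(q-1)q^{n-1}$.

For any other $f\in M_n$, write $f=P^ef_1$ with $P$ monic irreducible, $P\nmid f_1$ and $e\ge1$. Necessarily $e<n$.
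By Lemma \ref{res} (iv) and the Chinese remainder theorem, there is an $h\equiv1\pmod{f_1}$ such that $R(P,h)$ generates $\k^*$.
This $h$ is prime to $f$, and $\chi_f(h)=\r(R(P,h))^e\ne1$ since $\r$ has order $n$.
Hence the inner sum is zero.

Consequently,
$$S_n(\a)=q^{n-1}\sum_{a\in\k}w_\a((T+a)^n)=q^{n-1}\sum_{a\in\k}\a^n(a)\psi(na),$$
and we conclude by \eqref{scale}.
\end{proof}

\section{Multiplication formula}

\begin{proof}[Proof of Theorem \ref{main}]
Applying Proposition \ref{reduction} for $m=n-1,\dots,1$ and using $S_1(\a\r^{n-1})=-g(\a\r^{n-1})$, we find
$$S_n(\a)=-C\prod_{i=0}^{n-1}g(\a\r^i),$$
where $C=\prod_{m=1}^{n-1}\r^m(-1)g(\r^m)$ does not depend on $\a$.
The powers of $\r$ are exactly the characters $\vp$ with $\vp^n=\e$. Hence by Proposition \ref{value},
$$q^{n-1}g(\a^n)=C\,\a^n(n)\prod_{\vp^n=\e}g(\a\vp).$$
For $\a=\e$, this reads $q^{n-1}=C\prod_{\vp^n=\e}g(\vp)$.
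Dividing the former identity by the latter, we obtain the theorem.
\end{proof}

\begin{epl}
Let $n=2$, so that $\r$ is the quadratic character $\phi$. With $f=T^2+sT+t$ and $h=T+y$,
$$S_2(\a)=\sum_{s,t,y\in\k}\a(t)\psi(s)\phi(y^2-sy+t).$$
The terms with $y=0$ cancel. For $y\ne0$, the substitution $t=ay$, $s=a+y-b$ turns $y^2-sy+t$ into $by$, so that
$S_2(\a)=-\phi(-1)g(\phi)g(\a)g(\a\phi)$.
On the other hand, the sum of $\phi(y^2-sy+t)$ over $y$ is $q-1$ if $s^2=4t$ and $-1$ otherwise, so that
$S_2(\a)=-q\,\ol\a(4)g(\a^2)$.
\end{epl}

\begin{rmk}\label{comparison}
We indicate which steps of the earlier proofs have become unnecessary.
\begin{enumerate}
\item
The proof by Stickelberger's theorem (cf. \cite[11.3]{bew}) shows that the quotient of the two sides is a root of unity, using the factorization of Gauss sums in a cyclotomic field, and then identifies this root by a congruence.
\item
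Otsubo \cite[Appendix A]{otsubo} passes to Jacobi sums, and compares twisted point counts on a Fermat hypersurface and on a power of a curve.
This involves Terasoma's coverings, induced characters of wreath products, the lifting formula for Jacobi sums, and a cancellation over the symmetric group.
\item
Wu--Zhu first establish the lifting formula by an Euler product \cite[Theorem 18.91]{w-z}.
For the multiplication formula, they then combine it with the fibers of the power map over the extensions of $\k$, power sums of roots, and a second Euler product.
\end{enumerate}
The argument above is complete without the lifting formula, and contains no Euler product or other infinite series.
Extensions of $\k$ appear only in the elementary facts on resultants in Section 2.2.
About Gauss sums we have used only $g(\e)=1$ and \eqref{scale}; even their absolute values and their relation to Jacobi sums are not needed.
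Moreover, no separate treatment is required for $\a^n=\e$, for even $n$, or for characteristic $2$.
\end{rmk}

\end{document}
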